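\documentclass[12pt]{amsart}

\usepackage{amssymb,euscript,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ka}{{\mathfrak k}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\me}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\sln}{{\mathfrak{sl}}_n}
\newcommand{\aff}{{\mathfrak{aff}}}
\newcommand{\gB}{{\EuScript B}}
\newcommand{\gH}{{\EuScript H}}
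\newcommand{\gK}{{\EuScript K}}
\newcommand{\esi}{\varepsilon}
\newcommand{\ap}{\alpha}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\ad}{{\mathrm{ad}\,}}
\newcommand{\ind}{{\mathrm{ind}\,}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\rk}{{\mathsf{rk}\,}}
\newcommand{\spec}{{\mathsf{spec}}}
\newcommand{\supp}{{\mathsf{supp}}}
\newcommand{\lead}{{\mathsf{in}}}
\newcommand{\GR}[2]{{\textsf{\bfseries #1}}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\setlength{\parskip}{2pt plus 4pt minus 0pt}

\title[Cascades and the spectrum of the Ooms element]
{Cascades of regular subalgebras and optimal bounds for the spectrum of the Ooms element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra and $\be=\te\oplus\ut$ a Borel subalgebra. Panyushev proved
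that the eigenvalues of the cascade element on $\ut$ lie in $[-1,2]$. We attach a cascade to every
$\te$-stable subalgebra of $\ut$ and find the optimal form of his bound for all Frobenius subalgebras
lying between $\te$ and $\be$. The eigenvalues of the Ooms element belong to $[1-c,c]$, where $c$ is
the largest coefficient of a long simple root in the highest root, and every integer of this interval
occurs for some subalgebra. In particular, every Frobenius Lie poset algebra of type $\GR{A}{}$ has
binary spectrum, as predicted by Coll and Mayers. For the Frobenius subalgebras of $\sln$ that contain
$\te$ and have semisimple rank $r$, the optimal interval is $[-r,r+1]$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\noindent
Let $\g$ be a complex simple Lie algebra, $\be=\te\oplus\ut$ a Borel subalgebra, $\Delta^+$ the set of
roots of $\ut$, and $\theta\in\Delta^+$ the highest root. A Lie algebra $\q$ is {\it Frobenius\/} if the
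form $\gB_\xi(u,v)=\xi([u,v])$ is non-degenerate for some $\xi\in\q^*$. In that case a unique $x\in\q$
satisfies $\xi([x,v])=\xi(v)$ for all $v\in\q$. It is called the {\it Ooms element}, or the principal
element. By~\cite{ooms}, the multiset $\spec(\q)$ of eigenvalues of $\ad x$ on $\q$ is independent of
$\xi$ and is invariant under $\lambda\mapsto 1-\lambda$.

In~\cite{p22}, Panyushev considers the Kostant cascade $\gK\subset\Delta^+$ and the {\it cascade element\/}
$x_\gK=\frac12\sum_{\beta\in\gK}\beta^\vee$. He shows that $x_\gK$ is an Ooms element of
$\langle\gK\rangle\oplus\ut$, and that
\begin{equation}\label{eq:pan}
   -1\le\gamma(x_\gK)\le 2 \quad\text{for all }\gamma\in\Delta^+ ,
\end{equation}
see~\cite[Theorem\,3.4]{p22}. This concerns one subalgebra in each $\g$. Our purpose is to find out what
becomes of~\eqref{eq:pan} when $\ut$ is replaced with an arbitrary $\te$-stable subalgebra.

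The question has been studied from another side by Coll and Mayers. The subalgebras of $\sln$ lying
between $\te$ and $\be$ are the {\it Lie poset algebras}. In~\cite{cm}, the spectrum of a Frobenius Lie
poset algebra is shown to be {\it binary\/} (equally many $0$'s and $1$'s, and nothing else) for posets
of height at most two and for the so-called toral posets. On the basis of computations, the authors
predict that this is always so. A restricted class of posets of types $\GR{B}{}$, $\GR{C}{}$, $\GR{D}{}$ is
treated in~\cite{cmr}. Most of the other work on $\spec(\q)$ deals with seaweed subalgebras. Their spectra
are unbroken sets of integers~\cite{cchm}. In $\sln$, the multiplicities are unimodal for the maximal
parabolic subalgebras~\cite{gilm,c1}, but not for all parabolic ones~\cite{c2}.

Let $c=c(\g)$ be the largest coefficient of a {\bf long} simple root in $\theta$:
\begin{center}
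\begin{tabular}{c|ccccc}
$\g$ & $\GR{A}{n},\ \GR{C}{n}$ & $\GR{B}{n}\,(n\ge3),\ \GR{D}{n}\,(n\ge4),\ \GR{G}{2}$ &
$\GR{F}{4},\ \GR{E}{6}$ & $\GR{E}{7}$ & $\GR{E}{8}$\\ \hline
$c$ & 1 & 2 & 3 & 4 & 6
\end{tabular}
\end{center}

\begin{thm}\label{thm:main}
Let $\q$ be a Frobenius subalgebra with $\te\subset\q\subset\be$. Then
\[
    \spec(\q)\subset\BQ\cap[1-c,\,c].
\]
If\/ $\g$ is of type $\GR{A}{n}$ or $\GR{C}{n}$, then $\spec(\q)$ is binary. For every $\g$, each integer
in $[1-c,c]$ belongs to the spectrum of some such $\q$.
\end{thm}

Thus, the interval $[-1,2]$ serves for all these subalgebras if and only if $\g$ is classical or of type
$\GR{G}{2}$. For $\GR{E}{8}$, it is too small even if $\q$ is required to be an ideal of $\be$
(Example~\ref{ex:E8}). In type $\GR{A}{}$, the theorem confirms the prediction of Coll and Mayers.

In Section~\ref{sect:cascade}, we attach to any $\te$-stable subalgebra $\n\subset\ut$ a set of roots
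$\gK(\n)$, which is the Kostant cascade if $\n=\ut$. It supports representatives of the generic coadjoint
orbits and is independent of the choice of such an orbit. The roots in $\gK(\n)$ need not be orthogonal, but
the sum of two of them is never a root, and this weaker property suffices for our estimates. In
Section~\ref{sect:element}, we define the cascade element $x_\n\in\te$. It exists whenever $\n$ is
{\it conical}, i.e., $\xi\in(\te+\n){\cdot}\xi$ for generic $\xi\in\n^*$. No Frobenius hypothesis is needed
in the next result.

\begin{thm}\label{thm:general}
Let $\n\subset\ut$ be a conical $\te$-stable subalgebra. (In types $\GR{A}{n}$ and $\GR{C}{n}$, every
$\te$-stable subalgebra of $\ut$ is conical.) Set $\bar c=\max\{c,2\}$. Then
\begin{itemize}
\item[\sf (i)] the multiset of values of $x_\n$ on $\Delta(\n)\setminus\gK(\n)$ is invariant under
$\lambda\mapsto1-\lambda$;
\item[\sf (ii)] $1-\bar c\le\gamma(x_\n)\le\bar c$ for all $\gamma\in\Delta(\n)$;
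\item[\sf (iii)] if the roots in $\gK(\n)$ are pairwise orthogonal, then $-1\le\gamma(x_\n)\le2$ for all
$\gamma\in\Delta(\n)$.
\end{itemize}
\end{thm}

Part {\sf (iii)} with $\n=\ut$ is~\eqref{eq:pan}. Both theorems are proved in Section~\ref{sect:spectrum},
after a study of commutative sets of roots in Section~\ref{sect:comm}.

It is observed in~\cite[Remark\,5.2]{p22} that the spectrum of a Frobenius seaweed can leave $[-1,2]$. In
Section~\ref{sect:levi}, we drop solvability and show that, for classical $\g$, the size of the eigenvalues
is controlled by the Levi part of $\q$ alone.

\begin{thm}\label{thm:levi}
Let $\q\subset\g$ be any Frobenius subalgebra containing $\te$, and let $r$ be the rank of a maximal
semisimple subalgebra of $\q$.
\begin{itemize}
\item[\sf (i)] If\/ $\g=\sln$, then $\spec(\q)\subset\BZ\cap[-r,\,r+1]$. This interval is optimal for all
$n$ and all $r$ with $0\le r\le n-2$.
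\item[\sf (ii)] If\/ $\g$ is orthogonal or symplectic, then $\spec(\q)\subset[-4r-1,\,4r+2]$.
\end{itemize}
\end{thm}

The integrality in {\sf (i)} is already in~\cite{gg}. We do not claim that the bound in {\sf (ii)} is optimal.
For non-solvable $\q$, we have not determined the best bound outside type $\GR{A}{}$.

\underline{Main notation}. The root system of $(\g,\te)$ is $\Delta$, the simple roots are
$\ap_1,\ap_2,\dots$ (in Bourbaki's numbering~\cite{bou}), and $\varpi_1^\vee,\varpi_2^\vee,\dots$ are the
fundamental coweights. Furthermore,
\begin{itemize}
\item[--] $\te$ is identified with $\te^*$ by the invariant form for which $(\theta,\theta)=2$, and all roots
of a simply-laced system count as long;
\item[--] $\langle S\rangle\subset\te$ is the span of $S\subset\Delta$, and $[\gamma:\ap_i]$ is the
coefficient of $\ap_i$ in $\gamma$;
\item[--] $e_\gamma$ is a basis vector of the root space $\g_\gamma$;
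\item[--] if $V$ is $\te$-stable, then $\Delta(V)$ is its set of roots, and
$\supp(\xi)=\{\gamma\in\Delta(V)\mid\xi(e_\gamma)\ne0\}$ for $\xi\in V^*$;
\item[--] $T,N,Q$ are the connected groups with Lie algebras $\te,\n,\q$;
\item[--] $\q^\xi$ is the stabiliser of $\xi$ in $\q$. A point $\xi\in\q^*$ is {\it regular\/} if
$\dim\q^\xi$ takes its least value, $\ind\q$.
\end{itemize}

\section{The cascade of a $\te$-stable subalgebra}
\label{sect:cascade}

\noindent
Let $\n\subset\ut$ be a $\te$-stable subalgebra. Recall that a closed set of roots with no two opposite
elements is contained in a positive system~\cite[VI.1.7]{bou}. Therefore everything below also applies to the
subalgebra determined by such a set.

Fix $\phi\in\te_\BQ$ that is positive on $\Delta(\n)$ and takes distinct values on $\Delta\cup\{0\}$.
Decompose a nonzero $v\in\g$ into eigenvectors of $\ad\phi$. If the component with the least eigenvalue lies in
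$\g_\gamma$, then $\gamma$ is the {\it leading root\/} of $v$. For a subspace $U\subset\g$, let $\lead(U)$
be the set of leading roots of its elements. The action of $N$ preserves leading roots, and
$\#\lead(U)=\dim U$ if $U$ lies in the sum of the root spaces. Moreover,
\begin{equation}\label{eq:lead}
\begin{gathered}
 \text{if $u,v$ have leading roots $\beta,\gamma$ and $\beta+\gamma\in\Delta$,}\\
 \text{then $[u,v]$ is nonzero and has leading root $\beta+\gamma$.}
\end{gathered}
\end{equation}
Passing to leading roots is the device used by Malcev~\cite{mal} for abelian subalgebras. The next lemma is a
form of the classical parametrisation of orbits of unipotent groups, cf.~\cite{puk}.

\begin{lm}\label{lm:normal}
Let $V$ be a sum of root spaces such that $[\n,V]\subset V$. For $\xi\in V^*$, set
$V^\xi=\{v\in V\mid\xi([\n,v])=0\}$. Then $\lead(V^\xi)$ depends only on the orbit $N{\cdot}\xi$, and this
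orbit contains a point whose support lies in $\lead(V^\xi)$.
\end{lm}
\begin{proof}
The first claim holds because $V^{g\cdot\xi}=g{\cdot}V^\xi$. Number the roots $\gamma_1,\gamma_2,\dots$ of $V$
so that $\gamma_i(\phi)$ decreases, and let $V_i$ be the sum of the first $i$ root spaces. Then
$[\n,V_i]\subset V_{i-1}$.

Suppose that $\gamma_i\notin\lead(V^\xi)$. Then the linear form $y\mapsto\xi([y,e_{\gamma_i}])$ on $\n$ is not a
linear combination of the forms $y\mapsto\xi([y,e_{\gamma_j}])$ with $j<i$. Hence there is $y\in\n$ with
$\xi([y,V_{i-1}])=0$ and $\xi([y,e_{\gamma_i}])=1$. The form $\xi\circ\exp(t\,\ad y)$ agrees with $\xi$ on
$V_{i-1}$ and takes the value $\xi(e_{\gamma_i})+t$ at $e_{\gamma_i}$. Choose $t$ making this value zero, and
treat the indices $i$ in increasing order.
\end{proof}

Now take $V=\n$, so that $V^\xi=\n^\xi$. Let $\Omega\subset\n^*$ be the set of those $\xi$ for which all the
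numbers $\dim(\n^\xi\cap V_i)$ are minimal. It is open, dense, and $TN$-stable. Its points are regular, and
$\lead(\n^\xi)$ is the same for all of them.

\begin{df}
The {\it cascade\/} of $\n$ (with respect to $\phi$) is $\gK(\n)=\lead(\n^\xi)$, where $\xi\in\Omega$.
A {\it cascade point\/} is a $\xi\in\Omega$ with $\supp(\xi)=\gK(\n)$.
\end{df}

A set $K\subset\Delta$ is {\it commutative\/} if $\beta+\beta'\notin\Delta\cup\{0\}$ for all
$\beta,\beta'\in K$. Let $\me$ be the sum of the spaces $\g_\gamma$ with
$\gamma\in\Delta(\n)\setminus\gK(\n)$, and let $\ka\subset\n^*$ be the annihilator of $\me$. For $\n=\ut$, the
following is contained in the work of Joseph and Kostant~\cite{jos77,ko12}. For the nilradicals of parabolic
subalgebras, stabilisers are described via the Kostant cascade in~\cite{p23}.

\begin{thm}\label{thm:cascade}
For any $\te$-stable subalgebra $\n\subset\ut$, the following holds.
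\begin{itemize}
\item[\sf (i)] The set $\gK(\n)$ is commutative and $\#\gK(\n)=\ind\n$.
\item[\sf (ii)] The $N$-orbits of the cascade points cover a dense open subset of $\n^*$.
\item[\sf (iii)] If $\xi$ is a cascade point, then $\n^*=\n{\cdot}\xi\oplus\ka$ and $\gB_\xi$ is non-degenerate
on $\me$.
\item[\sf (iv)] The set $\Delta(\n)\setminus\gK(\n)$ splits into pairs $\{\gamma,\gamma'\}$ with
$\gamma+\gamma'\in\gK(\n)$.
\end{itemize}
\end{thm}
\begin{proof}
{\sf (i)} By the theorem of Duflo and Vergne~\cite{dv}, the stabiliser of a regular point in the dual of any Lie
algebra is abelian. Apply~\eqref{eq:lead} to $\n^\xi$ with $\xi\in\Omega$.

{\sf (ii)} By Lemma~\ref{lm:normal}, every $N$-orbit in $\Omega$ meets $\ka$. Hence the cascade points form a
dense open subset of $\ka$, and the action map $N\times\ka\to\n^*$ is dominant. The image of a dense open subset
under a dominant morphism contains a dense open subset.

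{\sf (iii)} The leading root of a nonzero element of $\n^\xi$ lies in $\gK(\n)$, so $\n^\xi\cap\me=0$. Comparing
dimensions gives $\n=\n^\xi\oplus\me$. Since $\n^\xi$ is the kernel of $\gB_\xi$ and $\n{\cdot}\xi$ is the
annihilator of $\n^\xi$, both claims follow.

{\sf (iv)} For a cascade point $\xi$, the Pfaffian of $\gB_\xi|_\me$ in the basis of root vectors has a nonzero
term. This term is a partition into pairs with $\xi([e_\gamma,e_{\gamma'}])\ne0$.
\end{proof}

\section{The cascade element and the Frobenius subalgebras of $\be$}
\label{sect:element}

\noindent
Consider the (possibly empty) affine subspaces
\[
  E_\n=\{h\in\te\mid\beta(h)=1\ \ \forall\beta\in\gK(\n)\},\qquad
  E(\xi)=\{h\in\te\mid h{\cdot}\xi+\xi\in\n{\cdot}\xi\}\quad(\xi\in\n^*).
\]
Since $g{\cdot}h\in h+\n$ for $g\in TN$, the space $E(\xi)$ depends only on the $TN$-orbit of $\xi$. If $\xi$ is a
cascade point, then $h{\cdot}\xi+\xi$ lies in $\ka$ and takes the value $(1-\beta(h))\,\xi(e_\beta)$ at $e_\beta$.
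By Theorem~\ref{thm:cascade}{\sf (iii)}, this gives $E(\xi)=E_\n$. In view of
Theorem~\ref{thm:cascade}{\sf (ii)}, we obtain
\begin{equation}\label{eq:E}
   E(\xi)=E_\n\quad\text{for all $\xi$ in a dense open subset of $\n^*$.}
\end{equation}
Consequently, $E_\n$ does not depend on $\phi$, and $\n$ is conical if and only if $E_\n\ne\varnothing$.

\begin{df}
The {\it cascade element\/} $x_\n$ of a conical subalgebra $\n$ is the unique point of
$E_\n\cap\langle\gK(\n)\rangle$.
\end{df}

It is rational. It is also the shortest real point of $E_\n$, and hence is independent of $\phi$.

Let $\es\subset\te$ be a subspace and $\q=\es\oplus\n$. As $[\q,\q]\subset\n$, the Kirillov form of a point of
$\q^*$ depends only on its restriction to $\n$. We extend the elements of $\n^*$ by zero on $\es$.

Suppose that $\eta\in\n^*$ has support $K$ and that $\gB_\eta$ is non-degenerate on
$\me_K=\bigoplus_{\gamma\in\Delta(\n)\setminus K}\g_\gamma$. Then the $\gB_\eta$-orthogonal complement of $\me_K$ in
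$\q$ is $\es\oplus Y$, where $Y$ has a basis $y_\beta\in e_\beta+\me_K$ $(\beta\in K)$. Here
\begin{equation}\label{eq:block}
   \gB_\eta(\es,\es)=0,\qquad \gB_\eta(h,y_\beta)=\beta(h)\,\eta(e_\beta)\quad(h\in\es).
\end{equation}
Hence $\gB_\eta$ is non-degenerate on $\q$ if the restrictions $\beta|_\es$ $(\beta\in K)$ form a basis of $\es^*$.
The converse is true if $Y$ is isotropic.

\begin{prop}\label{prop:frob}
The algebra $\q=\es\oplus\n$ is Frobenius if and only if the restrictions $\beta|_\es$ $(\beta\in\gK(\n))$ form a
basis of $\es^*$. The unique point of $E_\n\cap\es$ is then an Ooms element of $\q$. In particular,
$\te\oplus\n$ is Frobenius if and only if $\gK(\n)$ is a basis of\/ $\te^*$, and then $x_\n$ is its Ooms element.
\end{prop}
\begin{proof}
The set of $\xi\in\n^*$ for which $\gB_\xi$ is non-degenerate on $\q$ is open and $N$-stable. If it is non-empty,
then it contains a cascade point. For a cascade point $\xi$, the discussion above applies with $K=\gK(\n)$, and
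$Y=\n^\xi$ is isotropic. This proves the criterion. Finally, if $x\in E_\n\cap\es$, then
$\xi([x,v])=\xi(v)$ both for $v\in\es$ and for every root vector $v\in\n$.
\end{proof}

In examples, it is convenient to find $x_\n$ without computing $\gK(\n)$.

\begin{lm}\label{lm:recog}
Let $K\subset\Delta(\n)$ be linearly independent. Suppose that $\gB_\eta$ is non-degenerate on $\me_K$ for some
$\eta\in\n^*$ with $\supp(\eta)\subset K$. Then $\langle K\rangle\oplus\n$ is Frobenius, $\n$ is conical, and $x_\n$
is the element of $\langle K\rangle$ on which all roots of $K$ equal $1$. If $\supp(\eta)=K$, then
$TN{\cdot}\eta$ is dense in $\n^*$.
\end{lm}
\begin{proof}
Non-degeneracy is an open condition, so we may assume that $\supp(\eta)=K$. By~\eqref{eq:block}, $\gB_\eta$ is
non-degenerate on $\langle K\rangle\oplus\n$. Hence $(\te+\n){\cdot}\eta=\n^*$ and $TN{\cdot}\eta$ is dense.
By~\eqref{eq:E}, we have $E_\n=E(\eta)$, and this space contains $\{h\mid\beta(h)=1\ \forall\beta\in K\}$. The two
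spaces coincide, because $\gK(\n)$ consists of $\#K$ linearly independent roots by Proposition~\ref{prop:frob}.
\end{proof}

\begin{ex}\label{ex:kostant}
Let $\gK$ be the Kostant cascade. Then $\Delta^+$ is the disjoint union of the Heisenberg sets $\gH_\beta$,
$\beta\in\gK$, see~\cite[Section\,2]{p22}. The set $\gH_\beta\setminus\{\beta\}$ is the union of all pairs of
positive roots with sum $\beta$. Thus, if $\supp(\eta)=\gK$, then $\gB_\eta$ is non-degenerate on $\me_\gK$ and
$\ut^\eta=\bigoplus_{\beta\in\gK}\g_\beta$. By Lemma~\ref{lm:recog}, the orbit of $\eta$ is dense, so
$\eta\in\Omega$. Hence $\gK(\ut)=\gK$ and $x_\ut=x_\gK$.
\end{ex}

\section{Commutative sets of roots}
\label{sect:comm}

\noindent
In this section, $K\subset\Delta$ is an arbitrary commutative set. If there is an $x\in\langle K\rangle$ such that
$\beta(x)=1$ for all $\beta\in K$, then it is unique and we denote it by $x_K$. Our goal is to estimate
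$\gamma(x_K)$ for all $\gamma\in\Delta$.

\subsection{Orthogonal sets}
\begin{lm}\label{lm:orth}
If the roots in $K$ are pairwise orthogonal, then $|\gamma(x_K)|\le2$ for all $\gamma\in\Delta$.
\end{lm}
\begin{proof}
Here $x_K=\frac12\sum_{\beta\in K}\beta^\vee$. The integers $(\gamma,\beta^\vee)$ and $(\beta,\gamma^\vee)$ have
the same sign. Together with Bessel's inequality, this gives
\[
  2|\gamma(x_K)|\le\sum_{\beta\in K}(\gamma,\beta^\vee)(\beta,\gamma^\vee)
  =4\sum_{\beta\in K}\frac{(\gamma,\beta)^2}{(\gamma,\gamma)(\beta,\beta)}\le4 . \qedhere
\]
\end{proof}

\subsection{The classical cases}\label{subs:class}
We use the standard coordinates $x_i=\esi_i(x)$, $1\le i\le n$. For $\sln$, the vector $x$ may be taken in
$\BC^n$ and projected to $\te$ afterwards.

Call an index $i$ {\it mixed\/} if two roots of $K$ contain $\esi_i$ with opposite signs. The sum of two such roots
is a root or zero, with one exception: $\Delta$ is of type $\GR{B}{n}$ or $\GR{D}{n}$, and the roots are
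$\eta+\esi_i$ and $\eta-\esi_i$ with $\eta=\pm\esi_j$. Thus, there are no mixed indices in types $\GR{A}{}$ and
$\GR{C}{}$. In the other types, $x_i=0$ for every mixed $i$ whenever all roots of $K$ equal $1$ on $x$.

Choose signs $s_i=\pm1$ so that each non-mixed $\esi_i$ occurs in the roots of $K$ only with the sign $s_i$, and
set $z_i=s_ix_i$. If the system $\beta(x)=1$ $(\beta\in K)$ is consistent, then it is equivalent to a collection of
equations of the forms
\begin{equation}\label{eq:system}
    z_i+z_j=1,\qquad 2z_i=1,\qquad z_i=1,\qquad z_i=0 .
\end{equation}
In types $\GR{A}{}$ and $\GR{C}{}$, the system consists of equations of the first two forms from the outset.

\begin{prop}\label{prop:class}
Let $\Delta$ be classical.
\begin{itemize}
\item[\sf (i)] If $x_K$ exists, then $|\gamma(x_K)|\le2$ for all $\gamma\in\Delta$.
\item[\sf (ii)] In types $\GR{A}{}$ and $\GR{C}{}$, the element $x_K$ always exists. If $K$ spans $\te^*$, then
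$\gamma(x_K)\in\{-1,0,1\}$ for all $\gamma\in\Delta$.
\end{itemize}
\end{prop}
\begin{proof}
{\sf (i)} Let $\tau(t)$ be the point of $[0,1]$ nearest to a real number $t$. Then $\tau$ fixes $0,\frac12,1$ and
$\tau(1-t)=1-\tau(t)$. Hence applying $\tau$ to all $z_i$ takes real solutions of~\eqref{eq:system} to solutions.
Moreover, $|\tau(t)|<|t|$ for $t\notin[0,1]$. As $x_K$ is the shortest real solution, it has $0\le z_i\le1$ for
all $i$. The claim follows.

{\sf (ii)} The point $z_1=\dots=z_n=\frac12$ is a solution, and each root takes one of the values $-1,0,1$ on it. If
$K$ spans $\te^*$, then the solution in $\te$ is unique.
\end{proof}

\subsection{The exceptional cases}
The next lemma holds in every type. For the Kostant cascade, its counterpart is~\cite[Proposition\,6.5]{p22}, which
is deduced there from the list of labelled diagrams.

\begin{lm}\label{lm:fund}
Let $\Sigma$ be an irreducible root system and $K\subset\Sigma$ a commutative set spanning $\langle\Sigma\rangle$.
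Suppose that $x=x_K$ exists and is integral on $\Sigma$. Then, for a suitable base of $\Sigma$, we have
$x=\varpi_i^\vee$ with $\ap_i$ long.
\end{lm}
\begin{proof}
1$^o$. Choose a base for which $x$ is dominant, and set $I=\{i\mid\ap_i(x)>0\}$. Each $\beta\in K$ is positive. Since
$\beta(x)=1$, it involves exactly one $\ap_i$ with $i\in I$, and $[\beta:\ap_i]=\ap_i(x)=1$ for this $i$. We get a
partition $K=\bigsqcup_{i\in I}K_i$. All $K_i$ are non-empty because $K$ spans. Hence
$x=\sum_{i\in I}\varpi_i^\vee$.

Let $\beta\in K_i$ and $\beta'\in K_j$ with $i\ne j$. Then $\beta-\beta'$ has coefficients of both signs, so it is
not a root. Nor is $\beta+\beta'$, and therefore $(\beta,\beta')=0$. Thus, $\langle\Sigma\rangle$ is the orthogonal
sum of the spaces $\langle K_i\rangle$. The coweight $\varpi_i^\vee$ is orthogonal to $K_j$ for all $j\ne i$, so it
lies in $\langle K_i\rangle$. But $(\varpi_i^\vee,\varpi_j^\vee)>0$ in an irreducible root system. Hence
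$I=\{i\}$ and $x=\varpi_i^\vee$.

2$^o$. Assume that $\ap_i$ is short. Its coefficient in any long root is divisible by the ratio of the squared root
lengths. Hence $K$ consists of short roots. We check that $K$ cannot span.
\begin{itemize}
\item In $\GR{B}{n}$ and $\GR{G}{2}$, the sum of two non-proportional short roots is a root. So $\#K=1$.
\item In $\GR{F}{4}$, the short roots fall into three classes, each consisting of four orthogonal pairs
$\pm\gamma$. The sum of two orthogonal short roots is a root. So $\#K\le3$.
\item In $\GR{C}{n}$, we have $i<n$, and $K$ consists of roots $\esi_a\pm\esi_b$ with $a\le i<b$. No index is mixed,
so $K$ vanishes on a vector $(1,\dots,1,\pm1,\dots,\pm1)$ whose first $i$ entries equal $1$. \qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:exc}
If $\Delta$ is exceptional and $x_K$ exists, then $|\gamma(x_K)|\le c$ for all $\gamma\in\Delta$.
\end{prop}
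\begin{proof}
Write $x=x_K$ and consider the root system
$\Sigma=\{\gamma\in\Delta\cap\langle K\rangle\mid\gamma(x)\in\BZ\}$, which contains $K$. If $\Sigma=\Delta$, then
$x$ is conjugate to some $\varpi_i^\vee$ with $\ap_i$ long, by Lemma~\ref{lm:fund}. Then
$|\gamma(x)|\le[\theta:\ap_i]\le c$.

Suppose that $\Sigma\ne\Delta$. Since $\gamma(x)^2\le2(x,x)$, it suffices to prove that $2(x,x)\le c^2$. Let
$\Sigma_j$ be the irreducible components of $\Sigma$ and $x=\sum_jx^{(j)}$ the corresponding orthogonal
decomposition. The set $K\cap\Sigma_j$ spans $\langle\Sigma_j\rangle$. By Lemma~\ref{lm:fund}, $x^{(j)}$ is the
fundamental coweight of a long simple root of $\Sigma_j$. If the long roots of $\Sigma_j$ have squared length $2$,
then the inverse Cartan matrices give the following upper bounds:
\begin{center}
\begin{tabular}{c|cccccc}
$\Sigma_j$ & $\GR{A}{k}$ & $\GR{B}{k}$ & $\GR{C}{k}$ & $\GR{D}{k}\,(k\ge4)$ & $\GR{E}{6}$ & $\GR{E}{7}$\\ \hline
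$(x^{(j)},x^{(j)})$ & $k/2$ & $k-1$ & $k/2$ & $k-2$ & $6$ & $12$
\end{tabular}
\end{center}
If $\Sigma_j$ consists of short roots of $\GR{F}{4}$ (resp. $\GR{G}{2}$), then the squared length of $x^{(j)}$ is
multiplied by $2$ (resp. $3$).
\begin{itemize}
\item $\GR{E}{8}$: a component contributes at most its rank, unless it is $\GR{E}{7}$. So $(x,x)\le13<18$.
\item $\GR{E}{7}$: each component contributes at most its rank. So $(x,x)\le7<8$.
\item $\GR{E}{6}$: the components are of types $\GR{A}{}$ and $\GR{D}{}$, with at most one of type $\GR{D}{}$. So
either $(x,x)\le3$ or $(x,x)\le k-2+(6-k)/2$ with $k\le6$. In both cases $(x,x)\le4<9/2$.
\item $\GR{F}{4}$: each component contributes at most its rank. This includes the short ones, which can only be
$\GR{A}{k}$ or $\GR{D}{4}$. So $(x,x)\le4<9/2$.
\item $\GR{G}{2}$: a long (resp. short) $\GR{A}{1}$ contributes $1/2$ (resp. $3/2$), and orthogonal roots have
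different lengths. A component $\GR{A}{2}$ contributes at most $3\cdot\frac23$. So $(x,x)\le2$. \qedhere
\end{itemize}
\end{proof}

\section{The spectrum of the cascade element}
\label{sect:spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:cascade}{\sf (i)}, the set $K=\gK(\n)$ is commutative. The subalgebra $\n$ is conical exactly
when $x_K$ exists, and then $x_\n=x_K$. By Proposition~\ref{prop:class}{\sf (ii)}, this is automatic in types
$\GR{A}{}$ and $\GR{C}{}$.

The roots of $K$ equal $1$ on $x_\n$. By Theorem~\ref{thm:cascade}{\sf (iv)}, the other roots of $\n$ come in pairs
with
\begin{equation}\label{eq:pair}
    \gamma(x_\n)+\gamma'(x_\n)=1 .
\end{equation}
This proves {\sf (i)}. It also shows that an upper bound $b\ge1$ for the values of $x_\n$ on $\Delta(\n)$ yields the
lower bound $1-b$. Now {\sf (ii)} follows from Propositions~\ref{prop:class}{\sf (i)} and~\ref{prop:exc}, and
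{\sf (iii)} follows from Lemma~\ref{lm:orth}.
\end{proof}

The optimality of our bounds comes from very small subalgebras.

\begin{prop}\label{prop:sharp}
Let $n=\rk\g$, and let $\ap_i$ be a long simple root with $k=[\theta:\ap_i]\ge2$. There is a Frobenius subalgebra
$\te\subset\q\subset\be$ of dimension $2n+2$ whose spectrum consists of $0$ and $1$, each taken $n$ times, together
with $k$ and $1-k$.
\end{prop}
\begin{proof}
As $\g$ is not of type $\GR{A}{}$ or $\GR{C}{}$, the extended Dynkin diagram is a tree. The node $\ap_0=-\theta$ is
joined by a simple edge to a single node $\ap_p$, and the long nodes form a subtree. For $0\le j\le n$, let $\mu_j$
be the sum of the nodes on the path from $\ap_i$ to $\ap_j$, ends included. This path is a proper connected
subdiagram, so $\mu_j$ is a root. If $\ap_j$ is long, then so is $\mu_j$.

We claim that $\{\mu_0,\dots,\mu_n\}$ is commutative. Let $j\ne l$, and suppose first that $\ap_j$ is long. Write
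$\mu_j=\nu+a$ and $\mu_l=\nu+b$, where $\nu$ is the sum over the common part of the two paths. Then $(\nu,\nu)=2$
and $(a,b)=0$. Adjacent nodes have inner product $-1$ if one of them is long, so $(\nu,a),(\nu,b)\in\{0,-1\}$. Hence
$(\mu_j,\mu_l)\ge0$, and $\mu_j+\mu_l$ has squared length greater than $2$. Two different short nodes occur only for
$\GR{F}{4}$. There $\mu_3$ and $\mu_4$ are short and $(\mu_3,\mu_4)=\frac12$, so $\mu_3+\mu_4$ has squared length $3$.
This proves the claim.

Set $R=\{\theta,\mu_0,\mu_1,\dots,\mu_n\}$. The coweight $\varpi_i^\vee$ takes the value $k$ on $\theta$, the value
$1-k$ on $\mu_0$, and the value $1$ on $\mu_1,\dots,\mu_n$. The roots $\mu_1,\dots,\mu_n$ are positive and form a
basis $K$ of $\te^*$. Hence the only sum of two elements of $R$ that lies in $\Delta\cup\{0\}$ is
$\theta+\mu_0=\mu_p$. Thus, $R$ is closed and has no opposite roots. Let $\n$ be the corresponding subalgebra.

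Lemma~\ref{lm:recog} applies to $K$ and to a form with support $\{\mu_p\}$. It shows that $\te\oplus\n$ is Frobenius
and $x_\n=\varpi_i^\vee$. A Weyl group conjugate of $\te\oplus\n$ lies in $\be$ and has the required spectrum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\q=\te\oplus\n$ with $\n\subset\ut$. By Proposition~\ref{prop:frob}, $\gK(\n)$ is a basis of $\te^*$ and the
rational element $x_\n$ is an Ooms element of $\q$. If $c\ge2$, then the bound is
Theorem~\ref{thm:general}{\sf (ii)}. In types $\GR{A}{}$ and $\GR{C}{}$, all eigenvalues lie in $\{-1,0,1\}$ by
Proposition~\ref{prop:class}{\sf (ii)}. The symmetry $\lambda\mapsto1-\lambda$ of $\spec(\q)$ excludes $-1$ and shows
that $0$ and $1$ have the same multiplicity.

If $c\ge2$, then the coefficients of the long simple roots in $\theta$ take every value in $\{2,\dots,c\}$. So
Proposition~\ref{prop:sharp} provides all integers in $[1-c,c]$. If $c=1$, take the abelian subalgebra $\n$ with
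roots $\esi_1-\esi_j$ $(j\ge2)$ in type $\GR{A}{}$, and with roots $2\esi_j$ in type $\GR{C}{}$.
\end{proof}

\begin{rmk}
Coll and Mayers~\cite[Section\,4]{cm} derive a binary spectrum from the existence of a suitable Frobenius functional,
supported on a spanning tree in which each vertex is a source or a sink. They exhibit such functionals for
particular posets. For $\sln$, a commutative basis of roots is precisely a tree of this kind. Thus, a cascade point
has such a support for every Frobenius Lie poset algebra.
\end{rmk}

Here are three examples that mark the limits of the theorems above.

\begin{ex}[an ideal that violates~\eqref{eq:pan}]\label{ex:E8}
Let $\g$ be of type $\GR{E}{8}$. Remove from $\Delta^+$ the roots that are supported on one of the sets
\[
  \{\ap_7\},\quad\{\ap_8\},\quad\{\ap_2,\ap_4,\ap_5,\ap_6\},\quad\{\ap_2,\ap_3,\ap_4,\ap_5\}.
\]
The remaining roots determine an ideal $\n$ of $\be$. In terms of the simple roots, the highest roots of
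$\GR{E}{8}\supset\GR{E}{7}\supset\GR{D}{6}$ are
\[
 \beta_1=(2,3,4,6,5,4,3,2),\quad\beta_2=(2,2,3,4,3,2,1,0),\quad\beta_3=(0,1,1,2,2,2,1,0).
\]
Set $\delta_1=\ap_6$, $\delta_2=\delta_1+\ap_5$, $\delta_3=\delta_2+\ap_4$, and $\delta_4=\delta_3+\ap_2$. Then
\[
 \Delta(\n)=(\gH_{\beta_1}\setminus\{\ap_8\})\sqcup\gH_{\beta_2}\sqcup
 (\gH_{\beta_3}\setminus\{\delta_1,\dots,\delta_4\}).
\]
Take $K=\{\beta_1,\beta_2,\beta_3,\ \beta_1-\ap_8,\ \beta_3-\delta_1,\dots,\beta_3-\delta_4\}$. The set
$\Delta(\n)\setminus K$ is a union of pairs $\{\gamma,\beta_j-\gamma\}$. Hence a form with support
$\{\beta_1,\beta_2,\beta_3\}$ is non-degenerate on $\me_K$. The system $\beta(x)=1$ $(\beta\in K)$ has the unique
solution $x=-2\varpi_1^\vee+2\varpi_3^\vee-\varpi_7^\vee$, so $K$ is a basis. By Lemma~\ref{lm:recog},
$\te\oplus\n$ is Frobenius. Since $\ap_1\in\Delta(\n)$, its spectrum contains $-2$ and $3$.
\end{ex}

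\begin{ex}[fractional eigenvalues]
A Frobenius Borel subalgebra has an integral spectrum~\cite[Theorem\,3.4]{p22}, but this property does not extend. In
$\GR{D}{5}$, take
\[
 K=\{\esi_1+\esi_2,\ \esi_1+\esi_3,\ \esi_2+\esi_3,\ \esi_4\pm\esi_5\},\qquad
 \Delta(\n)=K\cup\{\esi_a\pm\esi_b\mid a=1,2;\ b=4,5\}.
\]
Lemma~\ref{lm:recog} applies with $\supp(\eta)=\{\esi_1+\esi_2\}$. Hence $\te\oplus\n$ is Frobenius and
$x_\n=(\frac12,\frac12,\frac12,1,0)$. The spectrum contains $-\frac12$, $\frac12$, and $\frac32$.
\end{ex}

\begin{ex}[why $\bar c$ appears in Theorem~\ref{thm:general}]
Consider the poset on $2k+3$ elements generated by the relations $a<u_j<p<b$ and $a<v_j$, where $1\le j\le k$. Let
$\n\subset\mathfrak{sl}_{2k+3}$ have the roots $\esi_y-\esi_{y'}$ with $y<y'$. Lemma~\ref{lm:recog} applies to
$K=\{\esi_a-\esi_b,\ \esi_a-\esi_{v_j},\ \esi_{u_j}-\esi_p\}$ and $\supp(\eta)=\{\esi_a-\esi_b\}$. It gives
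\[
   (\esi_a-\esi_p)(x_\n)=\frac{k+1}{k+2}+\frac{k}{k+1},
\]
which tends to $2$ as $k$ grows.
\end{ex}

\section{Frobenius subalgebras with a non-trivial Levi part}
\label{sect:levi}

\noindent
Let $\q$ be an arbitrary Frobenius subalgebra of $\g$ containing $\te$. Then $\q$ is algebraic and
$\q=\el\oplus\n$. Here $\el\supset\te$ is reductive with $\Delta(\el)=\Delta(\q)\cap-\Delta(\q)$, and $\n$ is the
nilpotent ideal spanned by the remaining root spaces. We have $r=\rk[\el,\el]$. The Ooms elements of an algebraic
Frobenius algebra are semisimple~\cite[Lemma\,5.1]{p22}. Since $T$ is a maximal torus of $Q$, we may choose
$\xi\in\q^*$ so that its Ooms element $x$ lies in $\te$.

\begin{prop}\label{prop:levi}
There are subsets $A\subset\Delta(\n)$ and $M\subset\Delta(\el)$ such that
\begin{itemize}
\item[\sf (i)] $A$ is commutative;
\item[\sf (ii)] if $\beta\in A$, $\mu\in M$, and $\beta+\mu\in\Delta$, then $\beta+\mu\in A$;
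\item[\sf (iii)] $A\cup M$ contains a basis $S$ of\/ $\te^*$ all of whose elements equal $1$ on $x$.
\end{itemize}
\end{prop}
\begin{proof}
Take an element of $\te_\BQ$ that is positive on $\Delta(\n)$, and average it over the Weyl group of $\el$. The result
is positive on $\Delta(\n)$ and vanishes on $\Delta(\el)$. Perturbing it, we get a $\phi$ as in
Section~\ref{sect:cascade} whose values on $\Delta(\n)$ exceed all its values on $\Delta(\el)\cup\{0\}$.

Let $\q(k)$ and $\n(k)$ denote the $k$-eigenspaces of $\ad x$. The form $\xi$ vanishes on $\q(k)$ for $k\ne1$. Set
$\p=\{v\in\q\mid\xi([\n,v])=0\}$. This is the stabiliser of $\nu=\xi|_\n$ in $\q$, so it is a subalgebra.

Apply Lemma~\ref{lm:normal} to the action of $\n(0)$ on $V=\q(1)$. Here $V^\xi=\p\cap\q(1)$, because
$\xi([\n(k),V])=0$ for $k\ne0$. The group $\exp\n(0)$ fixes $x$. After replacing $\xi$ with a conjugate under this
group, we may therefore assume that $\supp(\xi)\subset\lead(\p)$, with $x$ unchanged.

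The $Q$-orbit of $\xi$ is dense in $\q^*$, so that of $\nu$ is dense in $\n^*$. Hence $\nu$ is a regular point of
$\n^*$. By~\cite{dv}, the ideal $\ah=\p\cap\n=\n^\nu$ of $\p$ is abelian. Put $A=\lead(\ah)$ and
$M=\lead(\p)\cap\Delta(\el)$. Then {\sf (i)} and {\sf (ii)} follow from~\eqref{eq:lead}.

By the choice of $\phi$, an element of $\q$ with leading root in $\Delta(\n)$ lies in $\n$. Thus,
$\lead(\p)=A\cup M$. An element of $\te$ annihilated by $\supp(\xi)$ stabilises $\xi$, and hence is zero. Therefore
$\supp(\xi)$ contains a basis of $\te^*$, which proves {\sf (iii)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
Let $A,M,S$ be as above. Then $x$ is rational and $\#(S\cap M)\le r$. By the symmetry of $\spec(\q)$, it suffices to
bound $\gamma(x)$ from above for $\gamma\in\Delta$. Form the graph on $\{1,\dots,n\}$ that has an edge $\{i,j\}$ for
each root $\pm\esi_i\pm\esi_j$ in $S$.

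1$^o$. Let $\g=\sln$. The graph is then a tree. Set $X=\{i\mid\esi_i-\esi_j\in A\text{ for some }j\}$, and let
$\sigma$ be the diagonal matrix with entries $1$ on $X$ and $0$ elsewhere. Since $A$ is commutative,
$\beta(\sigma)=1$ for all $\beta\in A$.

Let $\mu=\esi_i-\esi_j\in M$, and suppose that $j\in X$, say $\esi_j-\esi_k\in A$. Then $k\ne i$, because
$-\mu\in\Delta(\el)$. By Proposition~\ref{prop:levi}{\sf (ii)}, we have $\esi_i-\esi_k\in A$, so $i\in X$. It follows
that $\mu(\sigma)\in\{0,1\}$ for all $\mu\in M$.

Thus, $x-\sigma$ vanishes on $S\cap A$ and takes values in $\{0,1\}$ on $S\cap M$. Every root $\gamma$ is a signed sum
of the edges along a path in the tree. Hence $\gamma(x-\sigma)$ is an integer of absolute value at most $r$. So
$\gamma(x)$ is an integer and $\gamma(x)\le r+1$.

2$^o$. To prove optimality, let $\aff_m$ be the Lie algebra of square matrices of order $m+1$ with zero first column.
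We recall why it is Frobenius and has the eigenvalue $m$. Let $f$ be the Jordan block with $fv_i=v_{i+1}$ in the
standard basis, and set $\xi(y)=\tr(fy)$. If $y\in\aff_m$ stabilises $\xi$, then only the first row of $[f,y]$ can be
nonzero. The relations $\tr([f,y]f^k)=0$, $0\le k\le m$, show that this row vanishes too. So $y$ commutes with $f$ and
kills the cyclic vector $v_1$, whence $y=0$. The Ooms element is $\mathsf{diag}(0,-1,\dots,-m)$.

Now let $\q\subset\sln$ be spanned by $\te$ and the root spaces of $\esi_1-\esi_j$ $(j\ge2)$ and $\esi_i-\esi_j$
$(2\le i,j\le r+2)$. Then $\q\simeq\aff_{r+1}\oplus(\aff_1)^{n-r-2}$. It has semisimple rank $r$, and its spectrum
contains $r+1$ and $-r$.

3$^o$. Let $\g$ be orthogonal or symplectic. Introduce the coordinates $z_i=s_ix_i$ of Section~\ref{subs:class} for
the commutative set $S\cap A$, and put $d_i=|z_i-\frac12|$. Call an index $i$ {\it small\/} if $0\le z_i\le1$.
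By~\eqref{eq:system}, a root of $S\cap A$ that involves a non-small index is of the form $s_i\esi_i+s_j\esi_j$, with
$z_i+z_j=1$. So $d_i=d_j$ for such an edge. For an edge $\{i,j\}$ coming from $S\cap M$, we have
$\bigl||z_i|-|z_j|\bigr|\le1$, and hence $|d_i-d_j|\le2$.

Fix $i$, and let $C$ be its connected component. If $C$ contains a small index, then a shortest path from $i$ to a
small index shows that $d_i\le\frac12+2r$.

Otherwise, let $h\ne0$ be the vector with coordinates $\mathrm{sign}(x_j)$ on $C$ and $0$ elsewhere. Some
$\beta\in S$ does not vanish on $h$. The one or two terms of $\beta(x)$ then have the same sign, and their sum is $1$.
So they lie in $(0,1]$, and $d_j\le\frac32$ for the indices $j$ of $\beta$. Moreover, $\beta\in M$, since otherwise
these indices would be small. A shortest path from $i$ to an index of $\beta$ does not use $\beta$. Hence
$d_i\le\frac32+2(r-1)$.

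In both cases $|x_i|\le d_i+\frac12\le2r+1$. Therefore $\gamma(x)\le4r+2$ for every root $\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bou} {\sc N.~Bourbaki}. ``Groupes et alg\`ebres de Lie'', Chapitres 4, 5 et 6. Paris: Hermann, 1968.

\bibitem{cchm} {\sc A.~Cameron, V.~Coll, M.~Hyatt}, and {\sc C.~Magnant}. The unbroken spectra of Frobenius seaweed
algebras, {\it J. Lie Theory}, {\bf 33} (2023), 609--639.

\bibitem{c1} {\sc V.~Coll}. Ooms spectra of Frobenius maximal parabolics: strict unimodality and Euclidean
log-concavity, arXiv:2609.27153.

\bibitem{c2} {\sc V.~Coll}. Nonunimodal principal spectra of Frobenius parabolic Lie algebras, arXiv:2609.33173.

\bibitem{cm} {\sc V.~Coll} and {\sc N.~Mayers}. Toral posets and the binary spectrum property, arXiv:1909.12918.

\bibitem{cmr} {\sc V.~Coll, N.~Mayers}, and {\sc N.~Russoniello}. The index and spectrum of Lie poset algebras of types
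B, C, and D, {\it Electron. J. Combin.}, {\bf 28}, no.\,3 (2021), P3.47.

\bibitem{dv} {\sc M.~Duflo} and {\sc M.~Vergne}. Une propri\'et\'e de la repr\'esentation coadjointe d'une alg\`ebre de
Lie, {\it C. R. Acad. Sci. Paris}, {\bf 268} (1969), A583--A585.

\bibitem{gg} {\sc M.~Gerstenhaber} and {\sc A.~Giaquinto}. The principal element of a Frobenius Lie algebra,
{\it Lett. Math. Phys.}, {\bf 88} (2009), 333--341.

\bibitem{gilm} {\sc A.~Giaquinto, J.~Irving, A.~Lauve}, and {\sc M.~Mastnak}. Fence posets, good gradings and Frobenius
maximal parabolics, arXiv:2609.10869.

\bibitem{jos77} {\sc A.~Joseph}. A preparation theorem for the prime spectrum of a semisimple Lie algebra,
{\it J. Algebra}, {\bf 48} (1977), 241--289.

\bibitem{ko12} {\sc B.~Kostant}. The cascade of orthogonal roots and the coadjoint structure of the nilradical of a
Borel subgroup of a semisimple Lie group, {\it Moscow Math. J.}, {\bf 12} (2012), 605--620.

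\bibitem{mal} {\sc A.I.~Malcev}. Commutative subalgebras of semi-simple Lie algebras, {\it Izv. Akad. Nauk SSSR, Ser.
Mat.}, {\bf 9} (1945), 291--300 (Russian).

\bibitem{ooms} {\sc A.~Ooms}. On Frobenius Lie algebras, {\it Comm. Algebra}, {\bf 8} (1980), 13--52.

\bibitem{p22} {\sc D.~Panyushev}. Combinatorial and geometric constructions associated with the Kostant cascade,
arXiv:2205.09994.

\bibitem{p23} {\sc D.~Panyushev}. The Frobenius semiradical, generic stabilisers, and Poisson centre for nilradicals,
arXiv:2310.18945.

\bibitem{puk} {\sc L.~Pukanszky}. ``Le\c cons sur les repr\'esentations des groupes''. Paris: Dunod, 1967.

\end{thebibliography}
\end{document}
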